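# A short proof of the Nadel bound for continuous Scott rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Chen proved that the continuous Scott rank of a separable metric structure is at most the Church–Kleene ordinal relative to codes for the language, the weak modulus and a countable dense pre-structure. We give a short proof of the full theorem. The initial back-and-forth distance is a supremum of shortest-path distances, so upper bounds on it are witnessed by finite paths. An overspill argument then gives the bound. We use neither approximation of formulas nor admissible sets.

## 1. Introduction

For a real $x$, let $\omega_1^x$ be the least ordinal that is not the order type of an $x$-computable well-order. Nadel [N] showed that the back-and-forth relations of an $x$-computable structure stabilize by stage $\omega_1^x$. Ben Yaacov, Doucha, Nies and Tsankov [BDNT] defined a Scott rank $\mathrm{SR}_\Omega$ for metric structures and proved that it is countable for separable ones. Chan and Chen proved the analogue of Nadel's bound.

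**Theorem** (Chan–Chen [CC]). *Let $\mathscr L$ be a countable language of continuous logic with code $\hat{\mathscr L}$, and let $\Omega$ be a weak modulus with code $\hat\Omega$. Let $\mathcal D$ be a countable $\mathscr L$-pre-structure with completion $\bar{\mathcal D}$. Then*
$$\mathrm{SR}_\Omega(\bar{\mathcal D})\le\omega_1^{\hat{\mathscr L}\oplus\hat\Omega\oplus\mathcal D}.$$

**The previous proof.** The difficulty is that the initial back-and-forth distance $r_0$ is a supremum over uncountably many formulas. Chan and Chen construct an arithmetically coded dense family of these formulas. The construction takes eight auxiliary results [CC, §3], including:

- the existence of a largest modulus below a given function;
- a lattice Stone–Weierstrass theorem;
- a perturbation estimate for interpolating functions.

They then show that admissible sets compute $r_0$ correctly, and apply Gandy's theorem on inductive definitions. I know of no other proof. (I have not been able to consult the recent preprint [T], which cites [CC].)

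**What is new.** We replace the dense family by an exact formula for $r_0$ (the Lemma in §3), proved directly from the definitions. It turns the statement "no connective separates these tuples by much" into a statement asserting that cheap paths exist. Overspill applies directly to such existential statements. Section 2 recalls the setting, and the proof occupies §§3–4. No result of [CC] is used.

The ideas have the following sources. That distance from a point is an extremal Lipschitz function is classical; compare McShane [M]. Our path distance plays the role of the largest modulus in [CC]. There, rescaled translates of that modulus generate a lattice that approximates every allowed connective. Here we observe that a single distance function already attains the required supremum. Running a hierarchy along an ill-founded computable order is a standard technique; see Harrison [H].

Besides the usual closure properties of $\Sigma^1_1$, we use one textbook fact from computability theory.

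**Fact** (Kleene, Spector; see [R, Chapter 16]). *For every real $x$, the set of indices of $x$-computable well-orders of subsets of $\omega$ is $\Pi^1_1(x)$-complete. In particular, it is not $\Sigma^1_1(x)$.*

## 2. The setting

We use the definitions of [BDNT, §§2–3]. As in [CC], the metric, the relations and the connectives take values in $[0,1]$. Absolute values and inequalities of vectors are read coordinatewise.

**Moduli and structures.** A *modulus* is a continuous, nondecreasing, subadditive function $[0,\infty)^n\to[0,\infty)$ that vanishes at $0$. All we need about the weak modulus $\Omega:[0,\infty)^\omega\to[0,\infty]$ is that each truncation $\Omega_n(\delta)=\Omega(\delta,0,0,\dots)$ is a modulus [BDNT, Lemma 2.3].

Each symbol $S$ of $\mathscr L$ has a modulus $\Delta_S$. A *pre-structure* is a metric space with interpretations of the symbols that obey these moduli. The interpretations extend uniquely to the completion. Write $D$ and $M$ for the domains of $\mathcal D$ and $\bar{\mathcal D}$. All formulas are evaluated in $\bar{\mathcal D}$.

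**Basic formulas.** An atomic formula $\theta$ with variables among $v_0,\dots,v_{n-1}$ has a canonical modulus $\Delta_\theta$, obtained by composing the moduli of its symbols. It satisfies
$$|\theta(a)-\theta(b)|\le\Delta_\theta\big((d(a_i,b_i))_{i<n}\big)\qquad(a,b\in M^n).$$
For a finite list $\varphi=(\varphi_1,\dots,\varphi_k)$ of such formulas, write $\varphi(a)\in[0,1]^k$ for its vector of values, and put $\Delta_\varphi=(\Delta_{\varphi_1},\dots,\Delta_{\varphi_k})$.

An $n$-ary *basic formula* has the form $u(\varphi)$, where $u:[0,1]^k\to[0,1]$ is continuous. Its canonical modulus is $\Delta_u\circ\Delta_\varphi$, where
$$\Delta_u(p)=\sup\{|u(s)-u(t)|:|s-t|\le p\}.$$
The formula *respects* $\Omega$ if $\Delta_u\circ\Delta_\varphi\le\Omega_n$. Written out, this says that for all $s,t\in[0,1]^k$ and $\delta\in[0,\infty)^n$,
$$|s-t|\le\Delta_\varphi(\delta)\quad\Longrightarrow\quad|u(s)-u(t)|\le\Omega_n(\delta).\tag{1}$$
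Allowing nested connectives, as [CC] does, changes nothing: merging them into one connective does not increase the canonical modulus.

**Scott rank.** For $a,b\in M^n$, let $r_0(a,b)$ be the supremum of $|\psi(a)-\psi(b)|$ over the $n$-ary basic formulas $\psi$ that respect $\Omega$. For a $[0,1]$-valued function $f$ on pairs of tuples of equal length, put
$$(Tf)(a,b)=\sup_{c,e}\ \inf_{c',e'}\ \max\{f(ac,be'),\,f(ac',be)\},\tag{2}$$
where $c,e,c',e'$ range over $M$. Define $r_{\alpha+1}=Tr_\alpha$, and take pointwise suprema at limit ordinals. Then $\mathrm{SR}_\Omega(\bar{\mathcal D})$ is the least $\alpha$ with $r_{\alpha+1}=r_\alpha$.

We recall two elementary properties [BDNT, Lemmas 3.2 and 3.3], with their proofs.

**(A)** *If $\beta\le\alpha$, then $r_\beta\le r_\alpha$.* Adding a dummy variable to a formula shows that $r_0(a,b)\le r_0(ac,be)$. Hence $r_0\le Tr_0$. Since $T$ preserves order, the claim follows by induction.

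**(B)** *Each $r_\alpha$ is uniformly continuous on $M^n\times M^n$.* Put $d^\Omega(a,a')=\Omega_n((d(a_i,a'_i))_{i<n})$. Then
$$|r_\alpha(a,b)-r_\alpha(a',b')|\le d^\Omega(a,a')+d^\Omega(b,b').$$
For $\alpha=0$ this follows from (1). It is preserved by suprema, and it is preserved by $T$ because $d^\Omega(ac,a'c)=d^\Omega(a,a')$.

**Codes.** Put $x=\hat{\mathscr L}\oplus\hat\Omega\oplus\mathcal D$. This real lists the symbols, and gives the set $D\subseteq\omega$ with its functions and constants. It also gives rational Cauchy sequences for the values of the metric and the relations on $D$, and for the values of $\Delta_S$ and $\Omega_n$ at rational points.

No rates of convergence are assumed, but the Turing jump $x'$ computes them. A modulus is continuous and nondecreasing, so its value at any point is approximated from both sides by its values at rational points. Thus the $\Omega_n$, the $\Delta_S$, and hence the composites $\Delta_\varphi$ are uniformly $x'$-computable real functions. The vectors $\varphi(a)$, for $a\in D^n$, are also uniformly $x'$-computable. Real numbers and countable families of real numbers are coded by elements of $\omega^\omega$ as usual.

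## 3. A formula for $r_0$

Call a list $\varphi=(\varphi_1,\dots,\varphi_k)$ of $n$-ary atomic formulas *reduced* if no $\Delta_{\varphi_i}$ is identically zero. We allow the empty list, which yields constant formulas.

A *$\varphi$-path* from $s$ to $t$ consists of points $s=s_0,s_1,\dots,s_m=t$ in $[0,1]^k$, where $m\ge0$, and labels $\delta_1,\dots,\delta_m\in[0,\infty)^n$ such that
$$|s_j-s_{j-1}|\le\Delta_\varphi(\delta_j)\qquad(1\le j\le m).$$
Its *cost* is $\sum_j\Omega_n(\delta_j)$. Define
$$\rho_\varphi(s,t)=\min\big\{1,\ \inf\{\text{costs of $\varphi$-paths from $s$ to $t$}\}\big\}.$$

**Lemma.** *For all $a,b\in M^n$,*
$$r_0(a,b)=\sup_\varphi\ \rho_\varphi\big(\varphi(a),\varphi(b)\big),$$
*where $\varphi$ ranges over the reduced lists of $n$-ary atomic formulas.*

*Proof.* ($\le$) Let $u(\varphi)$ respect $\Omega$. If $\Delta_{\varphi_i}$ is identically zero, then $\varphi_i$ is constant on $M^n$. Substituting that constant into $u$ preserves both (1) and the values of the formula. So we may assume that $\varphi$ is reduced. Summing (1) along a path from $s$ to $t$ shows that $|u(s)-u(t)|$ is at most the cost of the path. It is also at most $1$. Hence
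$$|u(\varphi(a))-u(\varphi(b))|\le\rho_\varphi(\varphi(a),\varphi(b)).$$

($\ge$) Let $\varphi$ be reduced, and define $u:[0,1]^k\to[0,1]$ by
$$u(t)=\rho_\varphi(\varphi(a),t).$$
If $|s-t|\le\Delta_\varphi(\delta)$, then a path ending at either of $s,t$ extends to the other at additional cost $\Omega_n(\delta)$. So $u$ satisfies (1).

To see that $u$ is continuous, take $\delta=(\varepsilon,\dots,\varepsilon)$ with $\varepsilon>0$. Each $\Delta_{\varphi_i}(\delta)$ is positive, since otherwise subadditivity and monotonicity would make $\Delta_{\varphi_i}$ identically zero. Also $\Omega_n(\delta)\to0$ as $\varepsilon\to0$. So (1) implies that $u$ is continuous.

Thus $u(\varphi)$ is a basic formula respecting $\Omega$. Its value is $0$ at $a$ and $\rho_\varphi(\varphi(a),\varphi(b))$ at $b$. ∎

## 4. Proof of the theorem

Let $P=\bigcup_n(D^n\times D^n)$ and $\lambda=\omega_1^x$. By (A), (B) and the density of $D$, it suffices to prove that $r_{\lambda+1}\le r_\lambda$ on $P$. By (B), the value of $Tr_\alpha$ is unchanged if the supremum and infimum in (2) range only over $D$. From now on we regard each $r_\alpha$ as a function on the countable set $P$, and read (2) with $c,e,c',e'\in D$.

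For $f,g:P\to[0,1]$, the condition $f\ge Tg$ is then arithmetical in $f,g,x$. By the Lemma, the condition $f\ge r_0$ is equivalent to the following:

> For every $n$, all $a,b\in D^n$, every reduced list $\varphi$ of $n$-ary atomic formulas, and every rational $p$ with $f(a,b)<p<1$, there exists a $\varphi$-path from $\varphi(a)$ to $\varphi(b)$ of cost less than $p$.

The universal quantifiers here are number quantifiers. By the discussion of codes in §2, being reduced and being such a path are arithmetical conditions relative to $x$. Since $\Sigma^1_1(x)$ is closed under number quantifiers and existential real quantifiers, $f\ge r_0$ is a $\Sigma^1_1(x)$ condition on $f$.

Fix $(a,b)\in P$ and a rational $q>r_\lambda(a,b)$. Call a linear order $(I,\prec)$, with $I\subseteq\omega$, *good* if there are functions $f_i:P\to[0,1]$, for $i\in I$, such that
$$f_i\ge r_0,\qquad f_i(a,b)\le q,\qquad f_i\ge Tf_j\ \text{ whenever } j\prec i.$$
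By the preceding paragraphs, the set of indices of good $x$-computable linear orders is $\Sigma^1_1(x)$.

Every $x$-computable well-order is good. Indeed, by (A) we may take $f_i=r_{|i|}$, where $|i|<\lambda$ is the order type of the predecessors of $i$. By the Fact, some good linear order is therefore not a well-order. Along an infinite descending sequence in it, we obtain functions $g_0,g_1,\dots$ such that, for all $m$,
$$g_m\ge r_0,\qquad g_m(a,b)\le q,\qquad g_m\ge Tg_{m+1}.$$

By induction on $\alpha$, we have $r_\alpha\le g_m$ for all $m$. The zero and limit cases are immediate, and the successor case is
$$r_{\alpha+1}=Tr_\alpha\le Tg_{m+1}\le g_m.$$
In particular, $r_{\lambda+1}(a,b)\le g_0(a,b)\le q$. Since $(a,b)\in P$ and the rational $q>r_\lambda(a,b)$ were arbitrary, $r_{\lambda+1}\le r_\lambda$ on $P$. Hence $\mathrm{SR}_\Omega(\bar{\mathcal D})\le\lambda=\omega_1^{\hat{\mathscr L}\oplus\hat\Omega\oplus\mathcal D}$. ∎

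## 5. A remark

The Lemma also shows that $r_0$ is arithmetical in $x$ on $P$, although the proof above does not need this. Labels $\delta_1,\dots,\delta_m$ belong to some path from $s$ to $t$ exactly when
$$|s-t|\le\sum_j\Delta_\varphi(\delta_j).$$
Necessity is the triangle inequality. For sufficiency, at step $j$ move coordinate $i$ towards $t_i$ by $\Delta_{\varphi_i}(\delta_j)$, stopping on arrival.

Rounding the labels up to rational vectors preserves this inequality and changes the cost arbitrarily little. Therefore
$$r_0(a,b)=\sup_{\varphi\text{ reduced}}\ \min\Big\{1,\ \inf\Big\{\sum_j\Omega_n(\delta_j)\ :\ |\varphi(a)-\varphi(b)|\le\sum_j\Delta_\varphi(\delta_j)\Big\}\Big\},$$
where the infimum is over finite sequences of nonnegative rational vectors. Both the supremum and the infimum range over objects coded by natural numbers.
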